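# Inequality Determines the Price of Proportionality in Participatory Budgeting

Claude

*Autonomous unpublished manuscript*

## Abstract

Proportional rules for Participatory Budgeting can lose almost all utilitarian welfare in the worst case, yet they lose little in experiments. We show that the loss is governed by how unequally the optimal outcome treats the voters. If that outcome has Gini coefficient $\gamma$, the Method of Equal Shares (MES) obtains a $\frac{1-\gamma}{2}$ fraction of its welfare. This holds up to an error of $c_{\max}/b$ for cardinality satisfaction, and up to one project per voter for arbitrary additive utilities. The factor is tight for every distribution of utilities. A simple variant of MES satisfies Extended Justified Representation up to one project and guarantees $\frac{1-\gamma}{2}-c_{\max}/b$ for arbitrary additive utilities and costs. We also determine, for every distribution and up to one project per voter, the best guarantee that any proportional rule can give. In terms of $\gamma$ it equals $\frac34(1-\gamma)$. Exceeding it is NP-hard even when the benchmark outcome is itself proportional.

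## 1 Introduction

In participatory budgeting (PB), residents vote on which projects to fund from a budget $b$. The common Greedy rule funds projects in order of welfare per unit of cost. It nearly maximizes utilitarian welfare, but it can ignore large minorities. The Method of Equal Shares (MES) of Peters, Pierczyński, and Skowron (2021) gives each voter an equal part of the budget and is provably proportional. A city that considers adopting MES will want to know how much welfare it gives up.

Baychkov, Brill, and Peters (2025) showed that MES, completed by Greedy, obtains at least a fraction

$$2\sqrt{\frac{c_{\min}}{b}}-\frac{c_{\min}+c_{\max}}{b}$$

of the optimal welfare, where $c_{\min}$ and $c_{\max}$ are the smallest and largest project costs. Their bound applies to a class of approval-based satisfaction functions called DNS functions. It tends to zero as the budget grows, and a single very cheap project makes it negative. They also show that cost parameters give no guarantee outside the DNS class. Since proportional rules do far better in experiments, they close by asking how performance depends on the parameters of the instance.

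We answer this question with a different parameter. In the standard hard instances, the optimal outcome spends everything on a small group of voters. We prove that such inequality is the only way to lose more than a constant factor, apart from the indivisibility of projects.

### 1.1 Our Contribution

Let $\gamma$ be the Gini coefficient of the voters' utilities in an optimal outcome. We prove the following guarantees. None of them involves $c_{\min}$ or the number of voters.

| Rule | Utilities | Fraction of the optimal welfare |
|---|---|---|
| MES, completed by Greedy | cardinality | $\frac{1-\gamma}{2}-\frac{c_{\max}}{b}$ |
| MES, any completion | any additive | $\frac{1-\gamma}{2}$, up to one project per voter |
| MES with withdrawal, completed by Greedy | any additive | $\frac{1-\gamma}{2}-\frac{c_{\max}}{b}$ |
| Best proportional rule | any additive | $\frac34(1-\gamma)$, up to one project per voter |

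The first three rows are our main result (Sections 4 and 5). The rule in the third row is new, runs in polynomial time, and satisfies EJR up to one project. The factor $\frac{1-\gamma}{2}$ is tight for both rules, for every distribution of utilities and already in multiwinner voting. If only a fraction $\alpha$ of the budget is shared among the voters, the factor becomes $1-\alpha\frac{1+\gamma}{2}$, which gives an explicit trade-off between proportionality and welfare.

The last row follows from a finer result. For every vector $v$ of optimal utilities, we identify the exact welfare $\Phi(v)$ that a proportional rule can guarantee, up to one project per voter. No rule does better, and it is NP-hard to do better even when a proportional outcome with utilities $v$ exists (Section 3). A rule of Skowron (2026a) attains $\Phi(v)$ while satisfying the core up to one project (Section 6).

### 1.2 Related Work

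**Worst-Case Guarantees.** For committees of size $k$, the best guarantee of a proportional rule is about $2/\sqrt{k}$ (Lackner and Skowron 2020; Elkind et al. 2024; Brill and Peters 2024). Fairstein et al. (2022) and Baychkov, Brill, and Peters (2025) treat PB. These bounds can be better than ours when $\gamma$ is close to $1$. Elkind et al. also prove that welfare is hard to approximate subject to justified representation. Their coverage bound contains the same constant $\frac34$ as ours.

**Beyond the Worst Case.** Revel et al. (2025) obtain better bounds for justified representation when the electorate consists of few cohesive groups. Baychkov, Brill, and Utke (2026) study rules that divide the budget between MES and Greedy. Bounding welfare through a proportional-fairness inequality, as we do in Section 6, goes back at least to Bertsimas, Farias, and Trichakis (2011). We know of no earlier guarantee for MES in terms of an inequality index.

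**Proportionality in Participatory Budgeting.** Like the proportionality proofs for MES (Peters, Pierczyński, and Skowron 2021; Skowron 2026b), our analysis tracks the price at which a voter runs short of money. Filos-Ratsikas, Gogulapati, and Kalantzis (2026) bound the average utility of cohesive groups under MES, whereas our Theorem 2 covers arbitrary groups. Our new rule is close to Exact Equal Shares (see Kraiczy, Robinson, and Elkind 2025), which also excludes voters who cannot pay in full. Section 6 uses Skowron's (2026a) extension of the core existence theorem of Becker, Greger, and Peters (2026).

## 2 Preliminaries

An *instance* has voters $N=\{1,\dots,n\}$, a finite set $P$ of projects, a budget $b$, and costs $0<c(p)\le b$. An outcome $W\subseteq P$ is *feasible* if $c(W)=\sum_{p\in W}c(p)\le b$. In a *multiwinner* instance, all costs are $1$, the budget is an integer, and utilities are $0$ or $1$.

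**Utilities.** Each voter has an additive utility function $u_i\ge0$. We write $m_i=\max_p u_i(p)$ and assume $m_i>0$. For $S\subseteq N$, let $u_S=\sum_{i\in S}u_i$. The *utilitarian welfare* is $uw=u_N$, and the *value* of a project is $uw(p)/c(p)$.

Approval ballots are a special case. An approved project has utility $1$ under *cardinality satisfaction* and $c(p)$ under *cost satisfaction*. We let

$$\kappa=\min\{u_i(p)/m_i : u_i(p)>0\}.$$

Thus $\kappa=1$ for cardinality satisfaction, and $\kappa\ge c_{\min}/c_{\max}$ for every DNS function.

**Voting Rules.** *Greedy* considers the projects in order of decreasing value and adds each one that fits. It can complete any feasible outcome.

The next two rules give each voter an initial budget $b_i=\beta$, where $\beta=b/n$ unless stated otherwise. In each stage they buy an unchosen project with the smallest *rate*, and they stop when no project has a rate. Ties are broken arbitrarily.

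- In *MES*, the rate of $p$ is the smallest $\rho$ with $\sum_i\min\{b_i,\rho u_i(p)\}=c(p)$. When $p$ is bought, voter $i$ pays the $i$-th term of this sum.
- In *Equal Shares with Withdrawal* (ESW), voter $i$ is *solvent at $\rho$* if she has not withdrawn and $b_i\ge\rho u_i(p')$ for every unchosen project $p'$. The rate of $p$ is the smallest $\rho$ such that the set $S$ of voters solvent at $\rho$ satisfies $\rho u_S(p)\ge c(p)$. When $p$ is bought, each $i\in S$ pays $\rho u_i(p)$ and all other voters withdraw permanently.

In ESW, the quantity $\rho u_S(p)$ starts at $0$, is left-continuous in $\rho$, and only jumps downward. So if it ever reaches $c(p)$, a smallest such $\rho$ exists, and the payments at that rate sum to exactly $c(p)$. The rate can be found by sorting the voters' solvency thresholds, so ESW runs in polynomial time.

**Proportionality.** For a nonempty group $S$, let $w_S(T)=\sum_{p\in T}\min_{i\in S}u_i(p)$.

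**Definition 1.** Let $\alpha\in(0,1]$. An outcome $W$ satisfies *$\alpha$-EJR1* if, whenever $c(T)\le\alpha|S|b/n$, some $i\in S$ has $u_i(W)\ge w_S(T)$ or $u_i(W\cup\{p\})>w_S(T)$ for some $p\in P$. For $\alpha=1$ this is *Extended Justified Representation up to one project* (EJR1).

For satisfaction functions, EJR1 is the axiom used by Baychkov, Brill, and Peters (2025). For cardinality satisfaction it simply requires $u_i(W)\ge w_S(T)$ for some $i\in S$. MES satisfies EJR1 (Peters, Pierczyński, and Skowron 2021).

**Utilitarian Guarantees.** The *utilitarian ratio* of $W$ is $uw(W)$ divided by the maximum welfare of a feasible outcome. The *Gini coefficient* of a nonzero vector $v\in\mathbb R^n_{\ge0}$ with sum $V$ is $\gamma(v)=\frac{1}{2nV}\sum_{i,j}|v_i-v_j|$. Equivalently,

$$(1-\gamma(v))\,V=\frac1n\sum_{i,j}\min\{v_i,v_j\}.\tag{1}$$

We write $u(T)=(u_i(T))_{i\in N}$ and $\gamma(T)=\gamma(u(T))$, with $\gamma(T)=0$ if $uw(T)=0$. Our guarantees hold against every feasible outcome $T$. In particular, they can be evaluated against the outcome of Greedy without computing an optimum.

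## 3 Negative Results

We first bound what any proportional rule can achieve. For $v\in\mathbb R^n_{\ge0}$, define

$$\Phi(v)=\min_{B\subseteq N}\ \sum_{i\notin B}v_i+\frac1n\Big(\sum_{i\in B}\sqrt{v_i}\Big)^2 .$$

**Lemma 1.** Let $V=\sum_iv_i>0$ and $A(v)=\frac1n(\sum_i\sqrt{v_i})^2$.

(a) We have $\frac12A(v)\le\Phi(v)\le A(v)$ and $\Phi(v)\ge\frac34(1-\gamma(v))V$.

(b) If $v$ is positive and $n\ge2$, there are a nonempty set $B\subsetneq N$ and numbers $z_i\in(0,v_i)$ for $i\in B$ such that
$$\sum_{i\in B}\frac{v_i}{z_i}=n\qquad\text{and}\qquad\Phi(v)=\sum_{i\notin B}v_i+\sum_{i\in B}z_i.$$

The quantity $1-A(v)/V$ is the inequality index of Atkinson (1970) with parameter $\frac12$. Omitted proofs are in the appendix.

**Proposition 1.** Let $v$ be a vector of $n\ge2$ positive integers. For every sufficiently large integer $K$, there is an instance with cardinality satisfaction and $c_{\max}\le b/n$ in which an optimal outcome has utilities $Kv$, and every feasible EJR1 outcome has welfare at most $\Phi(Kv)+n$.

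*Proof.* Take $B$ and $z$ from Lemma 1(b) and set $b=n$. Every project will have exactly one supporter.

For $i\in B$, let $k_i=\lfloor Kz_i\rfloor+1$, and give voter $i$ a set of $Kv_i$ projects of cost $1/k_i$ each. Their total cost $C=\sum_{i\in B}Kv_i/k_i$ is less than $n$ and tends to $n$. For large $K$ we therefore have $C>n-\frac12$ and $3\le k_i\le Kv_i$.

Give each voter $i\notin B$ a set of $Kv_i$ cheap projects. These all have the same cost, chosen so that the cheap projects of all voters together cost $n-C$. Also give her one expensive project, so that all of her projects together cost exactly $1$.

Let $T$ consist of all projects except the expensive ones. It costs exactly $b$. Its projects cost less than $\frac12$ and the others cost more, so $T$ is optimal. Moreover, $u(T)=Kv$.

Applied to single voters, EJR1 forces $k_i$ projects for each $i\in B$ and all $Kv_i+1$ projects for each $i\notin B$. This uses the entire budget. The resulting welfare is at most $K\Phi(v)+n=\Phi(Kv)+n$. ∎

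**Corollary 1.** For every $\gamma\in[0,1)$ there are instances with $c_{\max}/b\to0$ whose optimal outcomes have Gini coefficient tending to $\gamma$, and in which the best utilitarian ratio of an EJR1 outcome is at most $\frac34(1-\gamma)+o(1)$.

*Proof.* Let $n$ be even and $v=(1,\dots,1,H)$ with $H=1+\lfloor n\gamma/(1-\gamma)\rfloor$. Then $V/n\to1/(1-\gamma)$, and $\gamma(v)\to\gamma$ by (1). Taking $B$ to be the last $n/2$ voters gives $\Phi(v)\le\frac34n+O(\sqrt n)$. Apply Proposition 1 with $K\to\infty$. ∎

One might hope to avoid this bound by comparing only against the best proportional outcome. For efficient rules, this does not help.

**Theorem 1.** Fix a vector $v$ of $d\ge2$ positive integers and $\varepsilon>0$. There is an integer $K$ such that, for instances with cardinality satisfaction and $dM$ voters, it is NP-hard to distinguish the following cases.

- Some feasible EJR1 outcome gives, for each $i$, a separate set of $M$ voters a utility of $Kv_i$ or $Kv_i+1$.
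- Every feasible EJR1 outcome has welfare at most $(\Phi(v)+\varepsilon)KM$.

## 4 Comparing the Welfare of MES and an Arbitrary Outcome

This section proves one inequality that applies to every group of voters.

**Theorem 2.** Let $W$ contain the projects bought by MES or ESW with initial budgets $\beta\ge b/n$. Let $S\subseteq N$ be nonempty, let $T\subseteq P$, and put $C=\max\{c(T),|S|b/n\}$. Then

$$\sum_{i\in S}\big(u_i(W)+m_i\big)\ \ge\ \frac{b}{2nC}\sum_{i,j\in S}\min\{u_i(T),u_j(T)\}.$$

In particular, every feasible $T$ satisfies
$$uw(W)+\sum_im_i\ \ge\ \frac{1-\gamma(T)}{2}\,uw(T).$$

The theorem covers completion by raising the initial budgets, which is used in practice. If $c(T)\le|S|b/n$, it also shows that the members of $S$ have average utility at least $w_S(T)/2$, up to one project each. So the same inequality expresses both proportionality and efficiency.

Fix an execution of either rule with any $\beta>0$. Suppose it has $s$ stages with rates $\rho_1,\dots,\rho_s$, and set $\rho_0=0$ and $\rho_{s+1}=\infty$. We use the following notation.

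- $W_t$ is the set bought in the first $t$ stages, and $b_i^t$ is the budget of voter $i$ after them.
- $m_i^t=\max_{p\notin W_t}u_i(p)$, or $0$ if $W_t=P$.
- $\rho(p)$ is the rate at which $p$ is bought, with $\rho(p)=\infty$ if it is not bought.
- $x_i(p)$ is the payment of $i$ for $p$.

Both rules have three properties.

- **(F1)** $\rho_1\le\dots\le\rho_s$.
- **(F2)** For $p\in W_s$, we have $x_i(p)\le\rho(p)u_i(p)$ and $\sum_ix_i(p)=c(p)$.
- **(F3)** Suppose that no voter of $S$ has withdrawn by the end of stage $t$, and that $b_i^t\ge\rho m_i^t$ for all $i\in S$. If $\rho u_S(p)\ge c(p)$ for some $p\notin W_t$, then $t<s$ and $\rho_{t+1}\le\rho$.

Properties (F2) and (F3) follow from the definitions. For MES, (F1) holds because budgets only decrease. For ESW, every voter who remains after stage $t$ was solvent at $\rho_t$ before that stage, and hence at every lower rate. So the stage cannot create a rate below $\rho_t$.

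**Definition 2.** Let $t_i$ be the first $t<s$ with $b_i^t<\rho_{t+1}m_i^t$, and let $t_i=s$ if there is none. The *level* of voter $i$ is

$$\ell_i=\min\Big\{\frac1{\rho_{t_i}},\ \frac{m_i^{t_i}}{b_i^{t_i}}\Big\},$$

where $0/0=0$ and $a/0=\infty$ for $a>0$.

The level is the utility per unit of money at which the voter runs short. It is finite, and it satisfies

$$\ell_i\,\rho(p)\le1\ \text{ for }p\in W_{t_i},\qquad\ell_i\,b_i^{t_i}\le m_i.\tag{2}$$

Under ESW, voter $i$ pays in full during the first $t_i$ stages, and she withdraws in the next stage if there is one.

**Lemma 2.** If all voters in $S$ have level at most $y$, then every project $p$ satisfies
$$u_S(p)\le\max\{y,1/\rho(p)\}\,c(p).$$

*Proof.* Take any $\rho>0$ with $1/\rho>\max\{y,1/\rho(p)\}$. Choose $t$ with $\rho_t\le\rho<\rho_{t+1}$. Then $p\notin W_t$. We claim that each $i\in S$ has $t_i\ge t$ and $b_i^t\ge\rho m_i^t$.

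- If $t_i<t$, then $\rho_{t_i}\le\rho$ and $b_i^{t_i}<\rho_{t_i+1}m_i^{t_i}\le\rho m_i^{t_i}$. This gives $\ell_i\ge1/\rho>y$, a contradiction.
- If $t_i>t$, then $b_i^t\ge\rho_{t+1}m_i^t\ge\rho m_i^t$.
- If $t_i=t$, then $1/\rho_t\ge1/\rho>\ell_i$. Hence $m_i^t/b_i^t=\ell_i<1/\rho$.

The claim follows. Since $\rho<\rho_{t+1}$, property (F3) gives $u_S(p)<c(p)/\rho$. Now let $1/\rho$ decrease to $\max\{y,1/\rho(p)\}$. ∎

A project bought at a low rate can have $u_S(p)>yc(p)$, but then its supporters got it cheaply. To account for this, define the *surplus*

$$\sigma_i(p)=u_i(p)\max\{0,1-\ell_i\rho(p)\}\quad\text{for }p\in W_s,$$

and $\sigma_i(p)=0$ for all other projects. Let $\sigma_i=\sum_p\sigma_i(p)$.

**Lemma 3.** If all voters in $S$ have level at most $y$, then every $T\subseteq P$ satisfies
$$u_S(T)\le y\,c(T)+\sum_{i\in S}\sigma_i.$$

*Proof.* It suffices to show $u_S(p)\le yc(p)+\sum_{i\in S}\sigma_i(p)$ for each $p$. If $y\ge1/\rho(p)$, this follows from Lemma 2. Otherwise $p\in W_s$, and Lemma 2 gives $\rho(p)u_S(p)\le c(p)$. Therefore

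$$u_S(p)=y\rho(p)u_S(p)+(1-y\rho(p))u_S(p)\le yc(p)+\sum_{i\in S}\sigma_i(p).\qquad∎$$

*Proof of Theorem 2.* For $p\in W_{t_i}$, (2) and (F2) give $u_i(p)\ge\ell_ix_i(p)+\sigma_i(p)$. For all other projects, $u_i(p)\ge\sigma_i(p)$. Summing over $W_s$ gives $u_i(W)\ge\ell_i(\beta-b_i^{t_i})+\sigma_i$. Using (2) again,

$$u_i(W)+m_i\ \ge\ \frac bn\,\ell_i+\sigma_i.\tag{3}$$

Number the voters of $S$ by nondecreasing level, and let $V_j=\sum_{i\le j}u_i(T)$. Then

$$\sum_{j\in S}V_j\ \ge\ \sum_{j\in S}\sum_{i\le j}\min\{u_i(T),u_j(T)\}\ \ge\ \frac12\sum_{i,j\in S}\min\{u_i(T),u_j(T)\}.\tag{4}$$

Applying Lemma 3 to the first $j$ voters gives $V_j\le\ell_jC+\sum_{i\in S}\sigma_i$. Since $|S|\le nC/b$, it follows that

$$\sum_{j\in S}V_j\ \le\ \frac{nC}{b}\sum_{i\in S}\Big(\frac bn\ell_i+\sigma_i\Big).$$

Combining this with (3) and (4) proves the first claim. For $S=N$ and feasible $T$ we have $C=b$, and (1) gives the second claim. ∎

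## 5 The Utilitarian Guarantee of MES

The terms $m_i$ in Theorem 2 stand for the money that a voter still holds when she runs short. We can remove them by following this money into the completion.

**Theorem 3.** Let $\alpha\in(0,1]$. Run ESW with $\beta=\alpha b/n$, and let $W$ be its outcome completed by Greedy within the budget $b$. For arbitrary additive utilities and every feasible $T$,

$$uw(W)\ \ge\ \Big(1-\alpha\,\frac{1+\gamma(T)}{2}-\frac{c_{\max}}{b}\Big)\,uw(T).$$

The same holds for MES with the right-hand side multiplied by $\kappa$. In multiwinner instances, the term $c_{\max}/b$ can be dropped.

For $\alpha=1$, the factor is $\frac{1-\gamma(T)}2-\frac{c_{\max}}b$. This guarantee is compatible with proportionality.

**Proposition 2.** Every outcome that contains the projects bought by ESW with $\beta=\alpha b/n$ satisfies $\alpha$-EJR1.

*Proof of Theorem 3.* Let $\theta=1$ for ESW and $\theta=\kappa$ for MES. We first show that

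$$\ell_i\,x_i(p)\le u_i(p)/\theta\qquad\text{for all }i\in N,\ p\in W_s.\tag{5}$$

For $p\in W_{t_i}$, this follows from (2) and (F2). Under ESW, voter $i$ makes no later payment. Under MES, a later payment is at most $b_i^{t_i}$, and it is positive only if $u_i(p)\ge\kappa m_i$. So (5) again follows from (2).

If the completion selects all remaining projects, we are done. Otherwise, let $q$ be the first project that does not fit, let $g$ be its value, and let $Q$ be the set added before it. Put $W'=W_s\cup Q$ and $\delta=b-c(W')$, so that $\delta<c_{\max}$. Projects in $Q$ have value at least $g$, and projects outside $W'$ have value at most $g$.

Let $V=uw(T)$ and $h=\min\{g,V/b\}$, and truncate the levels by setting $\ell_i'=\min\{\ell_i,h\}$. Define

$$e(p)=\begin{cases}\sum_i\big(u_i(p)/\theta-\ell'_ix_i(p)\big)&\text{if }p\in W_s,\\ uw(p)/\theta-h\,c(p)&\text{if }p\in Q,\end{cases}$$

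and let $E=\sum_{p\in W'}e(p)$.

For $p\in W_s$, the $i$-th term of $e(p)$ is nonnegative by (5). By (F2), it is also at least $u_i(p)(1-\ell_i\rho(p))$. So it is at least $\sigma_i(p)$. For $p\in Q$ we have $e(p)\ge0$, because $h\le g$. Hence every $e(p)$ is nonnegative and $E\ge\sum_i\sigma_i$. Moreover, $e(p)\ge uw(p)-hc(p)$ for all $p\in W'$, because $\ell'_i\le h$ and the payments sum to $c(p)$.

Number all voters by nondecreasing level, and let $V_j=\sum_{i\le j}u_i(T)$. We claim that

$$V\le hb+E\qquad\text{and}\qquad V_j\le\ell'_jb+E\ \text{ for all }j.\tag{6}$$

The first inequality is trivial if $h=V/b$. If $h=g$, sum $uw(p)\le hc(p)+e(p)$ over $T\cap W'$ and $uw(p)\le hc(p)$ over $T\setminus W'$. The second inequality follows from the first if $\ell_j\ge h$, and from Lemma 3 otherwise.

The voters spend $\alpha b-\sum_ib_i^s$ in total, so $c(Q)=(1-\alpha)b+\sum_ib_i^s-\delta$. Using $\ell_i'\le h$ and then (6), we obtain

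$$\begin{aligned}
\frac{uw(W')}{\theta}&=\sum_i\ell'_i(\beta-b_i^s)+h\,c(Q)+E\\
&\ge\frac\alpha n\sum_j(\ell'_jb+E)+(1-\alpha)(hb+E)-h\delta\\
&\ge\frac\alpha n\sum_jV_j+(1-\alpha)V-h\delta .
\end{aligned}$$

By (4) and (1), $\frac1n\sum_jV_j\ge\frac{1-\gamma(T)}2V$. Finally, $h\delta\le Vc_{\max}/b$, and $\delta=0$ in multiwinner instances. ∎

**Example 1.** Let $b=1{,}000{,}000$, with project costs between $100$ and $30{,}000$. The cost-based bound from the introduction is negative. If the optimum has Gini coefficient $0.5$, Theorem 3 guarantees a ratio of $0.22$. This holds for MES under cardinality satisfaction, and for ESW under any additive utilities.

The factor $\kappa$ cannot be removed for MES.

**Example 2.** Consider cost satisfaction with $b=n$, where $n$ is a multiple of $D(D+1)$. Each voter approves a personal project of cost $1$. The voters are also partitioned into groups of size $D$, and each group approves one project of cost $D+1$.

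The optimum buys only group projects. It has welfare $nD$ and Gini coefficient $\frac1{D+1}$. MES spends the entire budget on personal projects, so its ratio is $\frac1D$, while $\kappa=\frac1{D+1}$. ESW buys nothing, and its completion is optimal.

The form of EJR1 matters in this example. If the added project in Definition 1 had to belong to $T$, every voter would need positive utility, which forces the outcome of MES. So that stricter axiom admits no guarantee of the kind we prove for ESW.

We next show that $\frac{1-\gamma}2$ is the exact guarantee of both rules.

**Proposition 3.** For every vector $v$ of $d$ positive integers, there is a multiwinner instance with the following properties. The utilities in an optimal outcome have the same distribution as $v$, up to scaling. For some tie-breaking, MES and ESW both exhaust the budget and have utilitarian ratio $\frac{1-\gamma(v)}2+\frac1{2d}$.

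Repeating the entries of $v$ preserves its distribution and makes the last term vanish.

The dependence on $\alpha$ is also close to the best possible. Take a multiwinner instance with $b=n/\alpha$ in which $(1-\gamma)n$ voters approve the same $b$ projects and every other voter approves one personal project. The optimum has Gini coefficient $\gamma$. Since $\alpha$-EJR1 forces all personal projects, the ratio is at most $1-\alpha\gamma+O(1/n)$.

## 6 Guarantees for the Best Proportional Rule

We now match Proposition 1. An outcome $W$ is in the *core up to one project* if, for every nonempty $S$ and every $T$ with $c(T)\le|S|b/n$, some $i\in S$ has $u_i(T)<u_i(W)+m_i$. For cardinality satisfaction this is the exact core, which implies EJR1.

Skowron (2026a, Lemma 2 and the proof of Theorem 1) shows that his Max-Payment-Entropy rule returns a feasible outcome $W$ in the core up to one project, together with numbers $r_i\ge0$ and $x_i(p)\ge0$ for $p\in W$ such that:

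- $r_im_i+\sum_{p\in W}x_i(p)=1$ for every voter $i$;
- $x_i(p)\le r_iu_i(p)$ for every voter $i$ and every $p\in W$;
- $\sum_ix_i(p)\le nc(p)/b$ for every $p\in W$;
- $\sum_ir_iu_i(p)<nc(p)/b$ for every $p\notin W$.

He states this for utilities in $[0,1]$. We have applied it to $u_i/m_i$ and rescaled $r_i$.

**Theorem 4.** For arbitrary additive utilities, this outcome $W$ satisfies, for every feasible $T$,

$$uw(W)+\sum_im_i\ \ge\ \Phi(u(T))\ \ge\ \tfrac34(1-\gamma(T))\,uw(T).$$

*Proof.* Let $v=u(T)$ and $z_i=u_i(W)+m_i$. The first two properties give $r_i\ge1/z_i$. Following Skowron's proof, consider the prices

$$\pi_i=\sum_{p\in T\cap W}x_i(p)+r_iu_i(T\setminus W)\ \ge 0.$$

The last two properties give $\sum_i\pi_i\le n$. The first two give

$$\pi_i\ge1-r_im_i-r_iu_i(W\setminus T)+r_iu_i(T\setminus W)=1+r_i(v_i-z_i).$$

Let $B=\{i:z_i<v_i\}$. For $i\in B$, this bound implies $\pi_i\ge v_i/z_i$. Hence

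$$\sum_{i\in B}\frac{v_i}{z_i}\le n.\tag{7}$$

By the Cauchy–Schwarz inequality, $\sum_{i\in B}z_i\ge\frac1n(\sum_{i\in B}\sqrt{v_i})^2$. Since $z_i\ge v_i$ outside $B$, we get $\sum_iz_i\ge\Phi(v)$. The second inequality of the theorem is Lemma 1(a). ∎

Proposition 1 and Theorem 4 differ by only one project per voter in each direction. So $\Phi$ is the optimal guarantee for every utility distribution, and $\frac34(1-\gamma)$ is the optimal guarantee in terms of the Gini coefficient. Proposition 1 uses only the claims of single voters. For cardinality satisfaction, the core therefore has the same guarantee as the much weaker requirement that each voter receives what her own share could buy.

In terms of $\gamma$, MES achieves two thirds of the optimal guarantee. For particular distributions the gap is unbounded. If $v_i$ is proportional to $1/i^2$, then $\Phi(v)\ge\frac12A(v)$ exceeds $(1-\gamma(v))V$ by a factor of $\Omega(\log n)$.

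## 7 Conclusion and Future Work

We have shown that the welfare cost of proportionality is controlled by the inequality of the outcome it is compared with. MES retains a $\frac{1-\gamma}2$ fraction of the welfare and the best proportional rule retains $\frac34(1-\gamma)$, up to the stated indivisibility errors. Both factors are tight.

Two questions remain. First, Theorem 4 has an error of one project per voter, and we do not give a polynomial-time algorithm for it. The best constant $a$ for which an efficient EJR1 rule guarantees $a(1-\gamma)-c_{\max}/b$ lies between $\frac12$ and $\frac34$, and we do not know its value. Second, levels may help to analyze Equal Shares with Bounded Overspending (Papasotiropoulos et al. 2024), which deals with indivisibility through overspending rather than withdrawal.

## Appendix: Omitted Proofs

### Proofs from Section 3

*Proof of Lemma 1.* Let $F(B)$ be the expression minimized in the definition of $\Phi$.

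(a) We have $F(N)=A(v)$. For any $B$, put $X=\sum_{i\notin B}\sqrt{v_i}$ and $Y=\sum_{i\in B}\sqrt{v_i}$. By Cauchy–Schwarz, $nF(B)\ge X^2+Y^2\ge\frac12(X+Y)^2$. This proves the first two inequalities.

For $\tau\ge0$, let $a(\tau)$ and $a'(\tau)$ count the voters with $v_i>\tau$ outside and inside $B$, respectively. Using $\sqrt{v_iv_j}\ge\min\{v_i,v_j\}$ and $n\ge a+a'$,

$$nF(B)\ge\int_0^\infty(na+a'^2)\,d\tau\ge\int_0^\infty(a^2+aa'+a'^2)\,d\tau\ge\frac34\int_0^\infty(a+a')^2\,d\tau.$$

The last integral equals $\sum_{i,j}\min\{v_i,v_j\}$, so (1) finishes the proof.

(b) Let $B$ minimize $F$. It is nonempty, because $F(\{i\})<F(\emptyset)$. Put $Y=\sum_{i\in B}\sqrt{v_i}$ and $z_i=\sqrt{v_i}\,Y/n$. Both identities follow by substitution.

If $B=\{i\}$, then $z_i=v_i/n<v_i$. Otherwise, $F(B\setminus\{i\})\ge F(B)$ gives $v_i\ge\sqrt{v_i}\,(2Y-\sqrt{v_i})/n>z_i$. Thus each term $v_i/z_i$ exceeds $1$. Since these terms sum to $n$, we have $B\ne N$. ∎

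*Proof of Theorem 1.* We use the following result of Dinur et al. (2005). For every $r\ge3$ and $\delta>0$, it is NP-hard to distinguish $r$-uniform hypergraphs on $M$ vertices that have a vertex cover of size at most $2M/(r-1)$ from those in which every vertex cover has size at least $(1-\delta)M$.

Take $B$ and $z$ from Lemma 1(b), and let $v_{\max}=\max_iv_i$. Choose $\delta\le\frac12$ small and then $K$ large, so that $k_i=\lceil(1+\delta)Kz_i\rceil\le Kv_i$ for all $i\in B$, and

$$\delta\Phi(v)+2\delta dv_{\max}+3d/K\le\varepsilon.$$

Choose $r$ with $10/(r-1)\le\delta$. Given a hypergraph with $M\ge r$ vertices, create $M$ voters of each type $i\in\{1,\dots,d\}$ and set $b=dM$. The projects are as follows.

- Each voter of a type $i\in B$ approves $Kv_i$ projects of her own, each of cost $1/k_i$.
- For each type $i\notin B$, identify its voters with the vertices. They all approve $Kv_i$ *basic* projects of total cost $\frac12$. Each also approves a *personal* project of cost $2$. For each hyperedge, its $r$ voters approve an *edge* project of cost $r-\frac12$.

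Suppose there is a small vertex cover. Select all projects of the types in $B$, all basic projects, and the personal projects of the cover in each remaining type. The cost is at most

$$\frac{dM}{1+\delta}+d\Big(\frac12+\frac{4M}{r-1}\Big)\le\frac{dM}{1+\delta}+\frac{\delta dM}{2}\le b.$$

Each voter of type $i$ has utility $Kv_i$ or $Kv_i+1$.

This outcome satisfies EJR1. Voters of different types share no project, and voters of the types in $B$ receive everything they approve. Now consider a group within a type $i\notin B$. It can never afford a commonly approved personal project. It can afford a commonly approved edge project only if the group is exactly that hyperedge. So its claim is at most $Kv_i$, or $Kv_i+1$ if it is a hyperedge. In the latter case it contains a vertex of the cover, whose utility is $Kv_i+1$.

Suppose instead that every vertex cover is large, and consider a feasible EJR1 outcome. In a type $i\notin B$, each hyperedge can afford the basic projects together with its edge project. So the voters who approve a selected personal or edge project form a vertex cover. These projects cost at least $1-\delta$ per supporter. The outcome therefore spends at least $(1-2\delta)M$ on each such type.

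Each voter of a type $i\in B$ must receive $k_i$ projects, at a total cost of $1$. This leaves at most $2\delta dM$ for further projects of those types, which buys at most $2\delta dMKv_{\max}$ of them. Personal and edge projects contribute welfare at most $b/(1-\delta)\le2dM$. The total welfare is thus at most

$$M\Big(K\sum_{i\notin B}v_i+\sum_{i\in B}k_i+2\delta dKv_{\max}+2d\Big)\le(\Phi(v)+\varepsilon)KM.\qquad∎$$

### Proofs from Section 5

*Proof of Proposition 2.* Let $W\supseteq W_s$ and $c(T)\le\beta|S|$, and write $w=w_S$. We may assume $w(p)>0$ for all $p\in T$. Let $t=\min_{i\in S}t_i$. All voters of $S$ pay in full during the first $t$ stages.

If $T\subseteq W_t$, then $u_i(W)\ge w(T)$ for all $i\in S$. Otherwise, let

$$\rho^*=\min_{p\in T\setminus W_t}\frac{c(p)}{|S|\,w(p)}.$$

A minimizer $p^*$ satisfies $\rho^*u_S(p^*)\ge c(p^*)$. We make two observations.

First, $\rho_t\le\rho^*$. Otherwise all voters of $S$ were solvent at $\rho^*$ before stage $t$, which contradicts (F3).

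Second, some $j\in S$ has $b_j^t<\rho^*m_j^t$. Otherwise (F3) gives $t<s$ and $\rho_{t+1}\le\rho^*$. Then $t_i>t$ for all $i\in S$, contradicting the choice of $t$.

For $p\in T\cap W_t$, all voters of $S$ pay in full, so $\rho(p)w(p)\le c(p)/|S|$. Hence

$$x_j(p)\le\frac{c(p)}{|S|}+\rho^*\big(u_j(p)-w(p)\big).$$

For $p\in W_t\setminus T$, we have $x_j(p)\le\rho^*u_j(p)$. Moreover,

$$\beta\ge\frac{c(T)}{|S|}\ge\frac{c(T\cap W_t)}{|S|}+\rho^*w(T\setminus W_t).$$

Subtracting the payments from $\beta$ gives $b_j^t\ge\rho^*(w(T)-u_j(W_t))$. By the second observation, $u_j(W_t)+m_j^t>w(T)$ and $m_j^t>0$. A project $p\notin W_t$ with $u_j(p)=m_j^t$ therefore satisfies $u_j(W\cup\{p\})>w(T)$. ∎

*Proof of Proposition 3.* Sort $v_1\le\dots\le v_d$. Let $V_j=\sum_{i\le j}v_i$ and $D=V_d$, and fix an integer $K\ge1$. For each type $j\in\{1,\dots,d\}$, create $D$ voters indexed by $\mathbb Z_D$. Set $b=dDK$, so that each voter starts with budget $K$. For each $a\in\mathbb Z_D$, create the following unit-cost projects.

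- There are $dK$ *common* projects. In every type $j$, they are approved by voters $a+1,\dots,a+v_j$.
- For each type $j$, there are $K$ *local* projects. They are approved only by voters $a+1,\dots,a+V_j$ of that type.

The $b$ common projects have $D$ supporters each, and no project has more. They form an optimal outcome with welfare $dD^2K$, in which a voter of type $j$ has utility $dKv_j$.

Both rules may buy the local projects of types $d,d-1,\dots,1$, in this order. To see this, consider the phase for type $j$. Voters of higher types have no money left. A common project thus has at most $V_j$ supporters with money, so it has no rate below $1/V_j$. Local projects of lower types have higher rates.

Each voter of type $j$ approves $KV_j$ local projects and can pay $1/V_j$ for each of them, which uses exactly her budget. Under ESW she remains solvent until she has done so, and voters of lower types stay solvent because $K\ge1$. So all local projects of type $j$ can be bought at rate $1/V_j$.

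These purchases exhaust the budget and give welfare $DK\sum_jV_j$. Since $v$ is sorted, $\sum_jV_j=\frac12\sum_{i,j}\min\{v_i,v_j\}+\frac D2$. By (1), the utilitarian ratio is

$$\frac{\sum_jV_j}{dD}=\frac{1-\gamma(v)}2+\frac1{2d}.$$

As $K$ grows, $\sum_im_i$ becomes negligible compared with the welfare. So the same instances show that the constant in Theorem 2 is tight. ∎
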